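\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\frakN}{\mathfrak N}
\newcommand{\frakl}{\mathfrak l}
\newcommand{\frakm}{\mathfrak m}
\newcommand{\frakp}{\mathfrak p}
\newcommand{\kunder}{\underline k}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Ssc}{\Sigma^{\mathrm{sc}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Fitt}{Fitt}
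\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{Singularities of Hilbert eigenvarieties at classical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any totally real field and any prime $p$, we identify the completed local ring of the cuspidal Hilbert eigenvariety at every non-CM classical point of cohomological weight, Iwahori level at $p$ and minimal tame level. It is a Galois deformation ring cut out by determinantal equations. There is no hypothesis on the slope, the Hecke roots or the residual representation. The ring is Gorenstein if and only if no crystalline Frobenius above $p$ is a scalar. In particular, Hilbert eigenvarieties have singular classical points of regular weight, and these already arise from elliptic curves over $\QQ$. The main tool is an isomorphism criterion for determinantal rings.
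\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Fix a totally real field $F$ of degree $d$ and a prime $p$. We consider the cuspidal Hilbert eigenvariety of Andreatta--Iovita--Pilloni (\cite{AIP}), of tame level $\frakN$, with its weight map
\[
 \wt\colon \cE\to\cW .
\]
We keep the central weight $w$ fixed, so that both spaces have dimension $d$. Twisting identifies the full eigenvariety locally with the product of $\cE$ and a disc, so nothing is lost.

The aim of this paper is to determine the local structure of $\cE$ at a \emph{classical point} $x$. By this we mean the point attached to a cuspidal eigenform $f$ of weight $(\kunder,w)$, with $k_\tau\geq2$ and $k_\tau\equiv w \pmod 2$ for all $\tau$, which is new at $\frakN$ and has Iwahori level at $p$. Let $\rho\colon\Gal_F\to\GL_2(L)$ be its Galois representation, where $L$ is a large finite extension of $\QQ_p$.

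For $\frakp\mid p$, put $d_\frakp=[F_\frakp:\QQ_p]$, and let $\varphi_\frakp$ be the linearized Frobenius on $D_{\mathrm{st}}(\rho|_{\Gal_{F_\frakp}})$. Its eigenvalues are the $U_\frakp$-eigenvalue $\alpha_\frakp$ of $f$ and a second number $\beta_\frakp$. We call $\frakp$ \emph{regular} if $\alpha_\frakp\neq\beta_\frakp$, and \emph{irregular} otherwise. We call $\frakp$ \emph{scalar} if $\varphi_\frakp$ is a scalar, and we write $\Ssc$ for the set of scalar primes. Frobenius is conjectured to be semisimple, that is, every irregular prime should be scalar. If $\frakp$ is regular, an embedding $\tau\colon F_\frakp\to L$ is \emph{critical} when the $\alpha_\frakp$-eigenline is the line of the Hodge filtration at $\tau$.

When $p$ splits completely and no slope equals $\frac{w-1}2$, Hsu showed that $\wt$ ramifies at $x$ exactly when there is a critical embedding, and bounded the tangent space of the fiber from below (\cite{Hsu}). This extended work of Breuil--Emerton and Bergdall over $\QQ$ (\cite{BE}, \cite{Berg}). For the eigenvariety built from Betti cohomology, Bergdall--Hansen proved smoothness at $x$ when all primes are regular and
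\begin{equation}\label{eq:H}
 H^1_f(F,\ad^0\rho)=0 \tag{H}
\end{equation}
(\cite{BH}). Newton--Thorne proved \eqref{eq:H} for every $f$ without complex multiplication (CM) (\cite[Theorem B]{NT}). These results suggest that $\cE$ might be smooth at all classical points. Our main theorem shows that it is not, and describes the singularities.

\begin{thm}\label{thm:main}
Let $x$ be a classical point satisfying \eqref{eq:H}, for example any non-CM classical point. Let $T$ be the completed local ring of $\cE$ at $x$, and let $S_x$ be the generalized Hecke eigenspace of $f$ in the overconvergent cusp forms of weight $(\kunder,w)$.
\begin{enumerate}
 \item The ring $T$ is Cohen--Macaulay of type $\prod_{\frakp\in\Ssc}(d_\frakp+1)$. This is also the minimal number of generators of the Hecke module $S_x$.
 \item $T$ is Gorenstein if and only if it is a complete intersection, if and only if $\Ssc=\emptyset$.
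\end{enumerate}
Suppose in addition that every irregular prime is scalar. Put $r=\sum_{\frakp\in\Ssc}(d_\frakp+1)$, and let $\gamma$ be the number of critical embeddings.
\begin{enumerate}\setcounter{enumi}{2}
 \item There are $(d_\frakp+2)\times 2$ matrices $M_\frakp$ of power series without constant term such that
 \[
  T\cong L[\![z_1,\dots,z_{d+r}]\!]\big/\big(\text{$2\times2$ minors of $M_\frakp$}:\frakp\in\Ssc\big).
 \]
 Thus the tangent space of $\cE$ at $x$ has dimension $d+r$, and $\cE$ is smooth at $x$ if and only if $\alpha_\frakp\neq\beta_\frakp$ for all $\frakp\mid p$.
 \item The tangent space of the fiber of $\wt$ at $x$ has dimension $\gamma+r$. The degree of $\wt$ at $x$, which equals $\dim S_x$, is at least $2^\gamma\prod_{\frakp\in\Ssc}(d_\frakp+2)$.
\end{enumerate}
\end{thm}

A scalar prime makes $x$ singular even without \eqref{eq:H} (Proposition~\ref{prop:sing}). Weak admissibility rules out scalar primes with $F_\frakp=\QQ_p$, as observed by Coleman--Edixhoven (\cite{CE}). So these singularities do not occur on the eigencurve, nor when $p$ splits completely. For other $p$ they are easy to find.

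\begin{cor}\label{cor:ex}\hfill
\begin{enumerate}
 \item Let $C/\QQ$ be a non-CM elliptic curve with good reduction at $p$ and $a_p(C)=0$. Let $F$ be a real quadratic field in which $p$ is inert. At the point attached to $C/F$, the surface $\cE$ is not Gorenstein, its tangent space has dimension $5$, and $\wt$ has degree at least $4$.
 \item For every $p$, there is a Hilbert eigenvariety with infinitely many non-CM classical points at which it is not Gorenstein.
\end{enumerate}
\end{cor}

An instance of (1) is $C=X_0(11)$, $p=19$, $F=\QQ(\sqrt2)$.

Theorem~\ref{thm:main} comes from a Galois-theoretic description of $T$. In Section~\ref{sec:def} we define a ring $R$ which parametrizes deformations of $\rho$ and of the $\alpha_\frakp$ along which a crystalline period persists. The idea goes back to Kisin (\cite{Kis}); see also \cite{KPX}. At a scalar prime there is a plane of periods and no preferred line to deform, so we impose the condition through a Fitting ideal.

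\begin{thm}\label{thm:RT}
At every classical point satisfying \eqref{eq:H}, the natural map $R\to T$ is an isomorphism.
\end{thm}

When all primes are regular, such a statement is proved by bounding the tangent space of $R$ by $d$. This cannot work at a singular point, where $R$ could a priori have components which are not automorphic. We use two properties of $T$ instead. It is Cohen--Macaulay, by the $q$-expansion principle (Lemma~\ref{lem:CM}). It also acts on the classical forms, where $U_\frakp$ has a Jordan block at each irregular prime (Lemma~\ref{lem:T0}). On the Galois side, $R$ is defined by the maximal minors of one matrix for each $\frakp$ (Proposition~\ref{prop:matrix}), and \eqref{eq:H} makes $d_\frakp$ of its rows generic (Lemma~\ref{lem:B}). Proposition~\ref{prop:crit} shows that these facts force $R=T$. Apart from the proof of \eqref{eq:H} in \cite{NT}, no patching is involved.

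We mention some related work. Singular classical points were known for unitary groups of rank at least $3$ (\cite{Bel}, \cite{BHS}) and on the eigencurve in weight one, where the Gorenstein property can also fail (\cite{BD}). The local model of \cite{BHS} requires distinct Frobenius eigenvalues. Betina--Williams showed that the eigencurve is Gorenstein at irregular points of weight at least $2$, should any exist (\cite{BW}), in agreement with Theorem~\ref{thm:main}(2). We know of no earlier singular point in cohomological weight and minimal level on a cuspidal Hilbert eigenvariety.

We do not settle the conjecture of Coleman and Greenberg, or its extension in \cite{Hsu}, which predicts that $\gamma=0$ for non-CM forms when $p$ splits completely. See \cite{Mak} for its recent status. Nor do we compute all the linear terms of $M_\frakp$, so we do not decide whether $T$ is normal.

\subsection*{Structure of the paper}
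Sections~\ref{sec:Gal} and~\ref{sec:eig} contain what we need about Galois representations and about the eigenvariety. Section~\ref{sec:crit} proves the isomorphism criterion and is pure commutative algebra. The two theorems are proved in Section~\ref{sec:def}, and the corollary in Section~\ref{sec:ex}.

\subsection*{Notations}
We write $\Sigma_p$ for the set of primes of $F$ above $p$, $s$ for its cardinality, and $\Sigma_\frakp$ for the set of the $d_\frakp$ embeddings $F_\frakp\to L$. An isomorphism $\mathbb C\cong\overline\QQ_p$ identifies $\bigsqcup\Sigma_\frakp$ with the set of real places. Let $\varpi_\frakp$, $v_\frakp$ and $q_\frakp$ be a uniformizer, the normalized valuation and the size of the residue field of $F_\frakp$. Rigid spaces are taken over $L$.

\section{Galois representations}\label{sec:Gal}

\subsection{Local properties}
Let $x$, $f$, $\rho$ be as above, and let $\pi$ be the automorphic representation generated by $f$. We normalize $\rho$ as in \cite[Section 4]{Hsu}, except that we do not require $w\geq k_\tau$. It is absolutely irreducible, totally odd, and compatible with the local Langlands correspondence at every finite place up to Frobenius semisimplification (\cite{Car}, \cite{Tay}, \cite{Sai}, \cite{Ski}).

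In particular $\rho|_{\Gal_{F_\frakp}}$ is semistable, and its Hodge filtration at $\tau$ jumps at $\frac{w-k_\tau}2$ and $\frac{w+k_\tau-2}2$. There are two cases:
\begin{itemize}
 \item it is crystalline, and $\beta_\frakp/\alpha_\frakp\neq q_\frakp^{\pm1}$;
 \item it is not crystalline, $\beta_\frakp=q_\frakp\alpha_\frakp$, and $D_\cris$ is the $\alpha_\frakp$-eigenline.
\end{itemize}
Because all local components of $\pi$ are generic, we have (\cite[Section 1]{All})
\begin{equation}\label{eq:gen}
 H^1_f(F_\frakl,\ad^0\rho)=H^1(F_\frakl,\ad^0\rho)\quad(\frakl\nmid p),\qquad
 H^1_f(F_\frakp,\ad^0\rho)=H^1_g(F_\frakp,\ad^0\rho).
\end{equation}

Let $e_\frakp$ and $h_\frakp$ be the algebraic and geometric multiplicities of $\alpha_\frakp$ as an eigenvalue of $\varphi_\frakp$ on $D_\cris$. Both lie in $\{1,2\}$. We have $e_\frakp=2$ if and only if $\frakp$ is irregular, and $h_\frakp=2$ if and only if $\frakp$ is scalar.

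\subsection{$(\varphi,\Gamma)$-modules}
Let $\cR$ be the Robba ring of $F_\frakp$ with coefficients in $L$, with the conventions of \cite{KPX}, and let $t\in\cR$ be the cyclotomic period. We use the following facts.
\begin{enumerate}
 \item[(P1)] The cohomology of a $(\varphi,\Gamma)$-module over an affinoid algebra is computed by a perfect complex in degrees $[0,2]$, compatibly with base change (\cite[Section 4.4]{KPX}). Over $L$, the Euler characteristic of $D$ is $-d_\frakp\operatorname{rank}D$, and $H^2(D)$ is dual to $H^0(D^\vee(1))$ (\cite{Liu}).
 \item[(P2)] We have $H^i(D/t^mD)=H^i(\Gamma,D^+_{\mathrm{dif}}(D)/t^m)$, which vanishes for $i=2$ (\cite[Section 4]{Liu}, \cite[Section 2]{Nak}). For $m=1$ this is the cohomology of the Sen module.
 \item[(P3)] If $D$ is de Rham, then $H^1(\Gamma,D^+_{\mathrm{dif}}(D))\cong\Fil^0D_\dR(D)$. The resulting map $\exp^*\colon H^1(D)\to\Fil^0D_\dR(D)$ is functorial, and its kernel consists of the de Rham extensions (\cite[II.1.2]{Kato}, \cite[Section 2]{Nak}). It is identified with $H^1(D)\to H^1(D/t^mD)$ for $m\gg0$, and its projection to $\gr^0D_\dR(D)$ with $H^1(D)\to H^1(D/tD)$.
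\end{enumerate}

Define a character of $F_\frakp^\times$ and a $(\varphi,\Gamma)$-module by
\begin{equation}\label{eq:delta}
 \delta_\frakp(z)=\alpha_\frakp^{v_\frakp(z)}\prod_{\tau\in\Sigma_\frakp}\tau(z)^{-\frac{w-k_\tau}2},\qquad
 D_\frakp=D^\dagger_{\mathrm{rig}}(\rho|_{\Gal_{F_\frakp}})(\delta_\frakp^{-1}).
\end{equation}
Then $D_\frakp$ is semistable, with Frobenius eigenvalues $1$ and $\beta_\frakp/\alpha_\frakp$. Write $D_\dR(D_\frakp)=\bigoplus_{\tau\in\Sigma_\frakp}W_\tau$. The filtration on $W_\tau$ jumps at $0$ and $k_\tau-1$, so $\Fil^0W_\tau=W_\tau$ and $\Fil^1W_\tau$ is a line. It follows that
\[
 H^0(D_\frakp)=D_\cris(D_\frakp)^{\varphi=1}.
\]
This space has dimension $h_\frakp$ and embeds in each $W_\tau$.

\begin{lem}\label{lem:H2}
If $D$ is a deformation of $D_\frakp$ to an Artinian local $L$-algebra, then $H^2(t^mD)=0$ for all $m\geq0$. Hence $H^1(D)\to H^1(D/t^mD)$ is surjective.
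\end{lem}
\begin{proof}
By d\'evissage we may take $D=D_\frakp$. By (P1), the dual of $H^2(t^mD_\frakp)$ is contained in $D_\cris(D_\frakp^\vee(1))^{\varphi=1}$. The Frobenius eigenvalues of $D_\frakp^\vee(1)$ are $q_\frakp^{-1}$ and $q_\frakp^{-1}\alpha_\frakp/\beta_\frakp$, and neither is $1$.
\end{proof}

\section{Eigenvariety}\label{sec:eig}
The space $\cW$ parametrizes continuous characters of $(\cO_F\otimes\mathbb Z_p)^\times$, the weight $(\kunder,w)$ being the character $\prod_\tau\tau^{(w-k_\tau)/2}$. The eigenvariety is built from overconvergent cusp forms of level $K_1(\frakN)$, using the operators $T_\frakl,S_\frakl$ for $\frakl\nmid\frakN p$ and the normalized $U_\frakp$ (\cite[Sections 4, 5]{AIP}, \cite[Section 5]{Hsu}). We need the following description near $x$.
\begin{enumerate}
 \item[(E1)] The point $x$ has a basis of neighborhoods $\Sp T_A$, where $\Sp A$ is a polydisc around $\wt(x)$ and $T_A$ is the Hecke algebra of a finite projective $A$-module $S_A$ of families of cusp forms. The fiber of $S_A$ at a weight is the sum of the generalized eigenspaces of the points of $\Sp T_A$ above it. At $\wt(x)$ this fiber is $S_x$.
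 \item[(E2)] There are a continuous pseudo-character $\Gal_F\to T_A$ and continuous characters $F_\frakp^\times\to T_A^\times$ which interpolate the traces of the Galois representations and the characters \eqref{eq:delta}. The latter are given by the weight on units, and by the normalized $U_\frakp$ on $\varpi_\frakp$. Since $w$ is fixed, the determinant is constant near $x$.
 \item[(E3)] The slopes are bounded on $\Sp T_A$. So if $(\kunder',w)\in\Sp A$ and all $k'_\tau$ are large, the fiber of $S_A$ there consists of classical forms of Iwahori level (\cite{Bij}; see also \cite{TX} for $p$ unramified). These weights are Zariski dense in $\Sp A$.
\end{enumerate}
Let $\Lambda$ be the completed local ring of $\cW$ at $\wt(x)$. The next lemma combines Hida's duality between forms and Hecke operators with Chenevier's argument for reducedness (\cite{Che}).

\begin{lem}\label{lem:CM}
For small $\Sp A$, the ring $T_A$ is reduced and its classical points are Zariski dense. The ring $T$ is finite free over $\Lambda$, and $S_x\cong\Hom_L(T/\frakm_\Lambda T,L)$ as a $T$-module.
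\end{lem}
\begin{proof}
As $\rho$ is absolutely irreducible, after shrinking we may assume that the pseudo-character comes from a representation over $T_A^{\mathrm{red}}$. For $\frakl\mid\frakN$, let $(\sigma,N)$ be its Weil--Deligne representation at $\frakl$. The restriction of $\sigma$ to inertia is constant near $x$ (\cite[Section 7.8]{BC}). If $N$ is nonzero at $x$, it is nowhere zero near $x$. If $N$ is zero at $x$, then $\Hom(\sigma,\sigma(\pm1))$ vanishes at $x$ by genericity, hence at all nearby points, and so $N=0$ near $x$.

After shrinking again, every classical eigensystem on $\Sp T_A$ therefore has tame conductor $\frakN$. Moreover, the trace of Frobenius on the inertia invariants of $\ker N$ lifts to an element $u_\frakl\in T_A$ which interpolates the $U_\frakl$-eigenvalues of the corresponding newforms.

Take a weight as in (E3). Since the slopes are bounded and the $k'_\tau$ are large, all primes above $p$ are regular for the eigensystems in the fiber of $S_A$. So this fiber has a basis of $p$-stabilized newforms, which are eigenvectors for $T_A$ and the $U_\frakl$. An endomorphism of $S_A$ which vanishes on all these fibers is zero. This applies to any element of $T_A$ vanishing at all classical points, which proves the first assertion. It also applies to $U_\frakl-u_\frakl$. Thus $T_A$ contains all the Hecke operators.

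The Fourier coefficient of $g\in S_x$ at an ideal $\mathfrak a$ is the first coefficient of $T_{\mathfrak a}g$. By the $q$-expansion principle, a form whose coefficients all vanish is zero. So the first coefficient generates $\Hom_L(S_x,L)$ as a $T$-module. By Nakayama's lemma, the faithful $T$-module $\Hom_A(S_A,\Lambda)$ is cyclic, hence isomorphic to $T$. The remaining assertions follow.
\end{proof}

\begin{lem}\label{lem:T0}
There is a surjection
\[
 T\to T_0=L[\![a_\frakp:\frakp\in\Sigma_p]\!]/(a_\frakp^{e_\frakp}:\frakp\in\Sigma_p)
\]
under which the pseudo-character becomes constant and the character at $\frakp$ becomes $\delta_\frakp\cdot(1+a_\frakp)^{v_\frakp}$.
\end{lem}
\begin{proof}
If $\pi_\frakp$ is unramified, $U_\frakp$ acts on its Iwahori invariants by the companion matrix of $(X-\alpha_\frakp)(X-\beta_\frakp)$. Otherwise these invariants form a line. In both cases the generalized $\alpha_\frakp$-eigenspace is isomorphic to $L[U_\frakp]/(U_\frakp-\alpha_\frakp)^{e_\frakp}$. The tensor product of these spaces with the new vector away from $p$ is a submodule of $S_x$, on which $\Lambda$ and the operators away from $p$ act by scalars. Put $a_\frakp=U_\frakp/\alpha_\frakp-1$.
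\end{proof}

\section{An isomorphism criterion}\label{sec:crit}
The following proposition says that a large Cohen--Macaulay quotient of a determinantal ring is the whole ring, provided it contains one particular complete intersection. When all $h_i=1$, it is a variant of the complete intersection criteria of Wiebe and Lenstra (see \cite{dSRS}).

\begin{prop}\label{prop:crit}
Let $B$ be a power series ring over $L$ with maximal ideal $\frakm$. For $1\leq i\leq s$, let
\[
 M_i=\begin{pmatrix}\Phi_i\\ \nu_i\end{pmatrix}
\]
be a matrix with entries in $\frakm$, where $\Phi_i$ has size $h_i\times h_i$ and $\nu_i$ has size $n_i\times h_i$, with $h_i,n_i\geq1$. Let $R$ be the quotient of $B$ by the maximal minors of all the $M_i$, let $T$ be a quotient of $R$, and put $c=\sum_i(n_i+1)$. Assume the following.
\begin{enumerate}
 \item[(a)] The entries of $\nu_1,\dots,\nu_s$ are linearly independent in $\frakm/\frakm^2$.
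 \item[(b)] There is a quotient $B_0$ of $B$ in which all $\nu_i$ vanish and $\det\Phi_1,\dots,\det\Phi_s$ is a regular sequence, and the map $B\to B_0/(\det\Phi_1,\dots,\det\Phi_s)$ factors through $T$.
 \item[(c)] $T$ is Cohen--Macaulay of dimension $\dim B-c$.
\end{enumerate}
Then $R=T$, and its Cohen--Macaulay type is $\prod_i\binom{h_i+n_i-1}{n_i}$.
\end{prop}
\begin{proof}
Let $V_i=B^{h_i}$. Let $G_i$ be the free module with basis indexed by the rows of $M_i$, and let $G_i\to V_i$ send each basis vector to its row. The Eagon--Northcott complex $E_i$ of this map (\cite[A2.6]{Eis}) has terms
\[
 E_{i,0}=B,\qquad E_{i,j}=\textstyle\bigwedge^{h_i+j-1}G_i\otimes(\Sym^{j-1}V_i)^\vee\quad(1\leq j\leq n_i+1).
\]
The map $E_{i,1}\to B$ is given by the maximal minors. Each higher differential is an alternating sum of terms which delete one row from the wedge product and contract the second factor with that row.

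Put $E=\bigotimes_iE_i$. This is a complex of free modules of length $c$, with $H_0(E)=R$ and with differentials having entries in $\frakm$. We do not yet know that it is a resolution. Let $P$ be the minimal free resolution of $T$ over $B$. It has length $c$ by (c). Lift $R\to T$ to a map of complexes $u\colon E\to P$. A bar will denote reduction modulo $\frakm$.

Let $\epsilon_i\in E_{i,1}$ be the wedge product of the rows of $\Phi_i$. Let $\lambda\colon\overline E_s\to L$ be the coefficient of $\epsilon_1\otimes\dots\otimes\epsilon_s$ in the standard basis.

\emph{Step 1: $\lambda$ factors through $\bar u$.}
Let $K_i$ be the complex $B_0\xrightarrow{\det\Phi_i}B_0$ in degrees $1$ and $0$. Define $E_i\to K_i$ to be the projection in degree $0$ and the coefficient of $\epsilon_i$ in degree $1$. This is a map of complexes. Indeed, every maximal minor other than $\det\Phi_i$ involves a row of $\nu_i$, and the coefficient of $\epsilon_i$ in a boundary is a combination of entries of $\nu_i$. All of these vanish in $B_0$.

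The tensor product of these maps is a map $E\to K=\bigotimes_i K_i$, which reduces to $\lambda$ in degree $s$. By (b), the Koszul complex $K$ resolves a quotient of $T$. So there is a map $P\to K$ whose composite with $u$ is homotopic to $E\to K$. The differentials of $E$ and $K$ vanish modulo $\frakm$, so the two maps agree modulo $\frakm$.

\emph{Step 2: $\bar u$ is injective in degree $c$.}
Let $\xi$ be a linear form on $\frakm/\frakm^2$. Applying $\xi$ to the entries of the differentials gives operators $\partial_\xi$ of degree $-1$ on $\overline E$ and $\overline P$. Reducing the identity $du=ud$ modulo $\frakm^2$ shows that they commute with $\bar u$.

Take a nonzero $y\in\overline E_c=\bigotimes_i(\Sym^{n_i}\overline V_i)^\vee$. For each row $b$ of each $\nu_i$, choose $v_b\in\overline V_i$ in such a way that
\[
 y\Big(\bigotimes_i\prod_{b\text{ a row of }\nu_i}v_b\Big)\neq0 .
\]
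By (a), there is a linear form $\xi_b$ which sends the row $b$ to $v_b$, and all other rows of $\nu_1,\dots,\nu_s$ to zero. Apply the $c-s$ operators $\partial_{\xi_b}$ to $y$, in some order, and then apply $\lambda$. A term survives only if exactly the rows of the $\nu_i$ have been deleted, and the row $b$ can only be deleted by $\partial_{\xi_b}$. So the result is, up to sign, the nonzero number displayed above. By Step 1, $\bar u(y)\neq0$.

\emph{Step 3: conclusion.}
By Step 2 and Nakayama's lemma, $P_c^\vee\to E_c^\vee$ is surjective. We obtain a surjection
\[
 \Ext^c_B(T,B)\twoheadrightarrow\Omega:=\coker(E_{c-1}^\vee\to E_c^\vee)=\bigotimes_i\Sym^{n_i}\coker(G_i\to V_i).
\]
Hence $\Omega$ is a $T$-module. Its support is $\Spec R$, so $\dim R=\dim T=\dim B-c$.

Now let $X_i$ be matrices of new variables, of the same sizes as the $M_i$, and let $G$ be the quotient of $B[\![X_1,\dots,X_s]\!]$ by their maximal minors. It is Cohen--Macaulay of codimension $c$, and is resolved by the tensor product of the generic Eagon--Northcott complexes. The ring $R$ is the quotient of $G$ by the entries of the $X_i-M_i$. By the dimension just computed, these form a regular sequence. So $R$ is Cohen--Macaulay, $E$ is its minimal resolution, and $\Omega$ is its canonical module.

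A canonical module is faithful, so $R=T$. The type is the rank of $E_c$.
\end{proof}

\section{Galois deformations}\label{sec:def}

\subsection{Galois deformation rings}
For an Artinian local $L$-algebra $A$ with residue field $L$, consider tuples $(\rho_A,(\delta_{\frakp,A})_{\frakp})$ such that
\begin{enumerate}
 \item $\rho_A$ is a deformation of $\rho$, unramified outside $\frakN p\infty$, with $\det\rho_A=\det\rho$;
 \item $\delta_{\frakp,A}\colon F_\frakp^\times\to A^\times$ is a continuous lift of $\delta_\frakp$;
 \item the Sen operator of $D_{\frakp,A}=D^\dagger_{\mathrm{rig}}(\rho_A|_{\Gal_{F_\frakp}})(\delta_{\frakp,A}^{-1})$ has determinant zero.
\end{enumerate}
The two Sen weights of $\rho$ at each $\tau$ are distinct. So (3) just prescribes the $d_\frakp$ weights of $\delta_{\frakp,A}$ in terms of $\rho_A$, leaving $\delta_{\frakp,A}(\varpi_\frakp)$ free. These tuples are therefore pro-represented by a power series ring $B$ in $s$ variables over the universal ring for (1).

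Keeping $\rho$ constant and taking the characters $\delta_\frakp\cdot(1+a_\frakp)^{v_\frakp}$ defines a quotient
\[
 B\to B_0=L[\![a_\frakp:\frakp\in\Sigma_p]\!].
\]

By (P1) and Lemma~\ref{lem:H2}, the cohomology groups of $D_\frakp$ have dimensions $h_\frakp$, $h_\frakp+2d_\frakp$ and $0$. Take minimal complexes over the Artinian quotients of $B$ and pass to the limit. We get a complex
\begin{equation}\label{eq:cx}
 B^{h_\frakp}\to B^{h_\frakp+2d_\frakp}
\end{equation}
in degrees $0$ and $1$, with entries in $\frakm_B$, whose base change to any $A$ computes $H^*(D_{\frakp,A})$. Let $H_\frakp$ be its cokernel, and set
\[
 R=B\Big/\sum_{\frakp}\Fitt_{2d_\frakp}(H_\frakp).
\]
This Fitting ideal is generated by the maximal minors of \eqref{eq:cx}. It cuts out the locus where $H^0$ is nonzero.

\begin{lem}\label{lem:surj}
The data in \textup{(E2)} define a surjection $R\to T$. The composite $B\to T\to T_0$ is the natural map $B\to B_0\to T_0$.
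\end{lem}
\begin{proof}
Over a small $\Sp T_A$ we have a Galois representation and characters, hence families $\mathcal D_\frakp$ of $(\varphi,\Gamma)$-modules. By Lemma~\ref{lem:H2} we may shrink so that $H^2(\mathcal D_\frakp)=0$. Then $H^1(\mathcal D_\frakp)$ commutes with base change.

At a classical point the Sen operator has determinant zero. Also $H^0\neq0$ there, so $\dim H^1>2d_\frakp$. By Lemma~\ref{lem:CM}, both the determinant of the Sen operator and $\Fitt_{2d_\frakp}H^1(\mathcal D_\frakp)$ vanish over $T_A$. This gives $R\to T$. It is surjective because $T$ is topologically generated by traces and by values of the characters.

The last assertion follows from Lemma~\ref{lem:T0}, as a deformation of $\rho$ is determined by its trace.
\end{proof}

\subsection{The equations}
A tangent vector $\xi\colon B\to L[\varepsilon]/\varepsilon^2$ defines a class $c_\frakp(\xi)\in H^1(\End D_\frakp)=H^1(F_\frakp,\ad\rho)$. Its trace-zero part is the class of the deformation of $\rho$. Its scalar part is minus the class of the deformation of $\delta_\frakp$. Write
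\[
 \exp^*c_\frakp(\xi)=(\eta_\tau(\xi))_{\tau\in\Sigma_\frakp},\qquad \eta_\tau(\xi)\in\Fil^0\End(W_\tau).
\]
Up to sign, $\eta_\tau(\xi)$ acts on the two graded pieces of $W_\tau$ by the derivatives of the two Sen weights. So condition (3) gives
\[
 \eta_\tau(\xi)\in\Hom(W_\tau,\Fil^1W_\tau).
\]
Taking scalar parts shows that the trace of $\eta_\tau(\xi)$ is a fixed nonzero multiple of the derivative of the $\tau$-weight of $\delta_\frakp$.

\begin{prop}\label{prop:matrix}
The ideal $\Fitt_{2d_\frakp}(H_\frakp)$ is generated by the maximal minors of a matrix $M_\frakp=\binom{\Phi_\frakp}{\nu_\frakp}$ with entries in $\frakm_B$, where $\Phi_\frakp$ has size $h_\frakp\times h_\frakp$ and $\nu_\frakp$ has size $d_\frakp\times h_\frakp$, with the following properties.
\begin{enumerate}
 \item The derivative of $\nu_\frakp$ along $\xi$ is, up to sign, the matrix of
 \[
  (\eta_\tau(\xi))_\tau\colon H^0(D_\frakp)\to\bigoplus_{\tau\in\Sigma_\frakp}\Fil^1W_\tau .
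 \]
 \item In $B_0$ we have $\nu_\frakp=0$ and $(\det\Phi_\frakp)=(a_\frakp^{e_\frakp})$.
\end{enumerate}
\end{prop}
\begin{proof}
We drop the index $\frakp$ and put $n=d_\frakp$. Let $A$ be an Artinian quotient of $B$. By condition (3), the Sen module of $D_A$ is the direct sum of two modules of rank one. The Sen operator is invertible on one of them, which has no cohomology. It is zero on the other, which is therefore trivial by Hilbert 90. By (P2), $H^1(D_A/tD_A)$ is free of rank $n$ over $A$, compatibly with base change.

By Lemma~\ref{lem:H2}, this free module is a quotient of $H^1(D_A)$. In the limit we obtain a surjection $H\to B^n$, so $H\cong H'\oplus B^n$, where $H'$ is the kernel. After a change of basis, $n$ rows of \eqref{eq:cx} are thus zero. The remaining rows form a presentation $M\colon B^h\to B^{h+n}$ of $H'$, with the same ideal of maximal minors.

Suppose now that $A$ is a quotient of $B_0$. Then $D_A$ is an unramified twist of $D\otimes A$. It is de Rham, and the graded pieces of $D_\dR(D_A)$ are free over $A$. By (P3) and Lemma~\ref{lem:H2}, $\exp^*$ maps $H\otimes A$ onto $D_\dR(D_A)$, and it maps $H'\otimes A$ onto $\Fil^1D_\dR(D_A)\cong A^n$. In the limit we obtain a surjection $B_0^{h+n}\to B_0^n$ which kills the image of $M$.

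Lift this surjection to $B$, and choose a basis of $B^{h+n}$ in which the lift is the projection to the last $n$ coordinates. Let $\nu$ consist of the last $n$ rows of $M$ and $\Phi$ of the others. Then $\nu=0$ in $B_0$.

The derivative of \eqref{eq:cx} along $\xi$ is the connecting map $H^0(D)\to H^1(D)$ of the corresponding self-extension of $D$. Up to sign it is $m\mapsto c(\xi)\cup m$. So the derivative of $\nu$ is $m\mapsto\pm\exp^*(c(\xi)\cup m)$. Evaluation at $m$ is a morphism $\End D\to D$, and the functoriality of $\exp^*$ gives (1).

It remains to compute the ideal of maximal minors in $B_0$, which is $(\det\Phi)$. The family at $\frakp$ over $B_0$ comes by base change from $L[\![a]\!]$, so we may work over this discrete valuation ring. The valuation of the ideal is then the length of $H^0(D_A)$ for $A=L[a]/a^j$ and $j\gg0$. This $H^0$ is the kernel of $\varphi_\frakp-\alpha(1+a)$ on $V\otimes_LA$, where $V$ is the component of $D_\cris(\rho|_{\Gal_{F_\frakp}})$ at one embedding. Its length is the order of vanishing of $\det(\varphi_\frakp-\alpha(1+a)\mid V)$ at $a=0$, which is $e$.
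\end{proof}

This already produces singular points.

\begin{prop}\label{prop:sing}
If some prime is scalar, then $\cE$ is singular at $x$, whether or not \eqref{eq:H} holds.
\end{prop}
\begin{proof}
Let $\frakp$ be scalar. By Lemma~\ref{lem:surj}, $\xi=\partial/\partial a_\frakp$ is a tangent vector of $T$. Along the $a_\frakp$-axis, the $2\times2$ matrix $\Phi_\frakp$ vanishes at the origin and its determinant has order exactly $2$. So its derivative along $\xi$ is invertible. On the other hand, $\det\Phi_\frakp=0$ in $T$. If $T$ were a power series ring, the quadratic term of this identity would say that the derivative of $\Phi_\frakp$ along every tangent vector has determinant zero.
\end{proof}

\subsection{Computing tangent spaces}
From now on we assume \eqref{eq:H}. We write $t_B$, $t_{B_0}$, $t_R$ for the tangent spaces of $B$, $B_0$, $R$.

\begin{lem}\label{lem:B}
The ring $B$ is a power series ring in $2d+s$ variables, and the sequence
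\[
 0\to t_{B_0}\to t_B\xrightarrow{(\eta_\tau)_\tau}\bigoplus_\tau\Hom(W_\tau,\Fil^1W_\tau)\to0
\]
is exact.
\end{lem}
\begin{proof}
The $\eta_\tau$ vanish on $t_{B_0}$, since unramified twists are de Rham. Conversely, suppose that all $\eta_\tau(\xi)$ vanish. By (P3), the deformations of $\rho$ and of the $\delta_\frakp$ are de Rham. By \eqref{eq:gen} and \eqref{eq:H}, the deformation of $\rho$ is trivial. A de Rham deformation of $\delta_\frakp$ has constant weights, so it is an unramified twist. Thus $\xi\in t_{B_0}$, and $\dim t_B\leq2d+s$.

Let $H^i$ denote the cohomology of $\ad^0\rho$ with ramification restricted to $\frakN p\infty$. Since $\rho$ is totally odd, the global Euler characteristic formula gives
\[
 \dim t_B=\dim H^1+s=2d+\dim H^2+s .
\]
Hence $H^2=0$, so $B$ is smooth, and the sequence is exact on the right.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RT}]
We apply Proposition~\ref{prop:crit} to the matrices $M_\frakp$. Here $c=\sum_\frakp(d_\frakp+1)=d+s$. Hypothesis (a) follows from Proposition~\ref{prop:matrix}(1) and Lemma~\ref{lem:B}, because $H^0(D_\frakp)$ embeds in each $W_\tau$. Hypothesis (b) follows from Proposition~\ref{prop:matrix}(2) and Lemma~\ref{lem:surj}. Hypothesis (c) follows from Lemma~\ref{lem:CM}, since $\dim B-c=d$.
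\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the formula for the type in Proposition~\ref{prop:crit}, a scalar prime contributes $d_\frakp+1$ and any other prime contributes $1$. The type is the dimension of the socle of $T/\frakm_\Lambda T$, which by Lemma~\ref{lem:CM} is the minimal number of generators of $S_x$. This proves (1).

If $\Ssc=\emptyset$, all the $M_\frakp$ are columns. Then $T$ is defined in $B$ by $d+s$ equations and is a complete intersection. A complete intersection is Gorenstein, and a Gorenstein ring has type $1$. So (2) follows from (1).

Now suppose that every prime is regular or scalar. For a regular prime $\frakp$, the restriction of the derivative of $\Phi_\frakp$ to $t_{B_0}$ is a nonzero multiple of $da_\frakp$. The derivatives of the entries of the $\nu_\frakp$ are independent and vanish on $t_{B_0}$. So the entries of the columns $M_\frakp$, for $\frakp$ regular, are part of a regular system of parameters of $B$. The quotient $B'$ of $B$ by these entries is a power series ring in
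\[
 2d+s-\sum_{\frakp\text{ regular}}(d_\frakp+1)=d+r
\]
variables. The remaining equations are $2\times2$ minors, which lie in the square of the maximal ideal. This proves (3).

The same computation shows that the map
\[
 (\eta_\tau)_\tau\colon t_R\to
 \bigoplus_{\frakp\text{ regular}}\ \bigoplus_{\tau\in\Sigma_\frakp}\Hom\big(W_\tau/H^0(D_\frakp),\Fil^1W_\tau\big)
 \ \oplus\bigoplus_{\frakp\in\Ssc}\ \bigoplus_{\tau\in\Sigma_\frakp}\Hom(W_\tau,\Fil^1W_\tau)
\]
is surjective. Up to a nonzero factor, the derivative of $\wt$ is given by the traces of the $\eta_\tau$. The trace is nonzero on each summand at a scalar prime. On a summand at a regular prime, it vanishes exactly when $H^0(D_\frakp)=\Fil^1W_\tau$, that is, when $\tau$ is critical. So the derivative of $\wt$ has rank $d-\gamma$, and its kernel has dimension $\gamma+r$.

Finally, adjoin to $B'$ a matrix of variables $X_\frakp$ of size $(d_\frakp+2)\times2$ for each $\frakp\in\Ssc$, and let $G$ be the quotient of the resulting power series ring by the $2\times 2$ minors. The Segre variety $\mathbb P^1\times\mathbb P^{d_\frakp+1}$ has degree $d_\frakp+2$, so $G$ has multiplicity $\prod_{\frakp\in\Ssc}(d_\frakp+2)$. The ring $T/\frakm_\Lambda T$ is the quotient of $G$ by a system of parameters, consisting of the entries of the $X_\frakp-M_\frakp$ and the $d$ weight coordinates. Of these, $\gamma$ lie in $\frakm_G^2$. Its length is therefore at least $2^\gamma$ times the multiplicity of $G$ (\cite[Section 14]{Mat}). By Lemma~\ref{lem:CM}, this length is both the degree of $\wt$ at $x$ and $\dim S_x$. This proves (4).
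\end{proof}

\section{Examples}\label{sec:ex}

\begin{proof}[Proof of Corollary~\ref{cor:ex}]
(1) The base change to $F$ of the newform of $C$ is cuspidal and has no CM. Since $a_p(C)=0$, the crystalline Frobenius of $C$ satisfies $\varphi^2=-p$. The only prime $\frakp$ above $p$ has residue degree $2$, so $\varphi_\frakp=\varphi^2$ is a scalar. Apply Theorem~\ref{thm:main} with $d=d_\frakp=2$ and $r=3$.

(2) Fix a supercuspidal inertial type at $p$ and a prime $\ell\neq p$. By \cite{Wei}, there are newforms over $\QQ$ of infinitely many weights, all of the same parity, which have this type at $p$, are unramified twists of Steinberg at $\ell$, and are unramified elsewhere.

Their Weil--Deligne representations at $p$ are irreducible, and are unramified twists of one representation with finite image. So there is a finite Galois extension $K/\QQ_p$ over which they all become unramified and scalar. Choose a totally real solvable extension $F/\QQ$ whose completions above $p$ are isomorphic to $K$ (\cite[Lemma 4.1.2]{CHT}).

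The base changes to $F$ are cuspidal. They have no CM, because they are Steinberg above $\ell$. Their common tame conductor is the product of the primes above $\ell$, and after twisting by powers of the norm they have the same $w$. They give infinitely many classical points on one eigenvariety, at which every prime above $p$ is scalar. By Theorem~\ref{thm:main}(2), none of these points is Gorenstein.
\end{proof}

\begin{thebibliography}{dSRS}
\bibitem[All]{All} P. Allen, \emph{Deformations of polarized automorphic Galois representations and adjoint Selmer groups}, Duke Math. J. 165 (2016).
\bibitem[AIP]{AIP} F. Andreatta, A. Iovita, V. Pilloni, \emph{On overconvergent Hilbert modular cusp forms}, Ast\'erisque 382 (2016).
\bibitem[Bel]{Bel} J. Bella\"iche, \emph{Nonsmooth classical points on eigenvarieties}, Duke Math. J. 145 (2008).
\bibitem[BC]{BC} J. Bella\"iche, G. Chenevier, \emph{Families of Galois representations and Selmer groups}, Ast\'erisque 324 (2009).
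\bibitem[Berg]{Berg} J. Bergdall, \emph{Ordinary modular forms and companion points on the eigencurve}, J. Number Theory 134 (2014).
\bibitem[BH]{BH} J. Bergdall, D. Hansen, \emph{On $p$-adic $L$-functions for Hilbert modular forms}, Mem. Amer. Math. Soc. 298 (2024).
\bibitem[BD]{BD} A. Betina, M. Dimitrov, \emph{Geometry of the eigencurve at CM points and trivial zeros of Katz $p$-adic $L$-functions}, Adv. Math. 384 (2021).
\bibitem[BW]{BW} A. Betina, C. Williams, \emph{Arithmetic of $p$-irregular modular forms: families and $p$-adic $L$-functions}, Mathematika 67 (2021).
\bibitem[Bij]{Bij} S. Bijakowski, \emph{Classicit\'e de formes modulaires de Hilbert}, Ast\'erisque 382 (2016).
\bibitem[BE]{BE} C. Breuil, M. Emerton, \emph{Repr\'esentations $p$-adiques ordinaires de $\GL_2(\QQ_p)$ et compatibilit\'e local-global}, Ast\'erisque 331 (2010).
\bibitem[BHS]{BHS} C. Breuil, E. Hellmann, B. Schraen, \emph{A local model for the trianguline variety and applications}, Publ. Math. IH\'ES 130 (2019).
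\bibitem[Car]{Car} H. Carayol, \emph{Sur les repr\'esentations $l$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986).
\bibitem[Che]{Che} G. Chenevier, \emph{Une correspondance de Jacquet--Langlands $p$-adique}, Duke Math. J. 126 (2005).
\bibitem[CHT]{CHT} L. Clozel, M. Harris, R. Taylor, \emph{Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations}, Publ. Math. IH\'ES 108 (2008).
\bibitem[CE]{CE} R. Coleman, B. Edixhoven, \emph{On the semi-simplicity of the $U_p$-operator on modular forms}, Math. Ann. 310 (1998).
\bibitem[dSRS]{dSRS} B. de Smit, K. Rubin, R. Schoof, \emph{Criteria for complete intersections}, in Modular forms and Fermat's last theorem, Springer, 1997.
\bibitem[Eis]{Eis} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Springer, 1995.
\bibitem[Hsu]{Hsu} C.-Y. Hsu, \emph{Ramification of Hilbert eigenvarieties at classical points}, arXiv preprint, 2019.
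\bibitem[Kato]{Kato} K. Kato, \emph{Lectures on the approach to Iwasawa theory for Hasse--Weil $L$-functions via $B_{\dR}$, I}, Lecture Notes in Math. 1553, Springer, 1993.
\bibitem[KPX]{KPX} K. Kedlaya, J. Pottharst, L. Xiao, \emph{Cohomology of arithmetic families of $(\varphi,\Gamma)$-modules}, J. Amer. Math. Soc. 27 (2014).
\bibitem[Kis]{Kis} M. Kisin, \emph{Overconvergent modular forms and the Fontaine--Mazur conjecture}, Invent. Math. 153 (2003).
\bibitem[Liu]{Liu} R. Liu, \emph{Cohomology and duality for $(\varphi,\Gamma)$-modules over the Robba ring}, Int. Math. Res. Not. (2008).
\bibitem[Mak]{Mak} A. Maksoud, \emph{On Hecke algebras at exceptional Eisenstein primes}, arXiv:2610.35559.
\bibitem[Mat]{Mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.
\bibitem[Nak]{Nak} K. Nakamura, \emph{Iwasawa theory of de Rham $(\varphi,\Gamma)$-modules over the Robba ring}, J. Inst. Math. Jussieu 13 (2014).
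\bibitem[NT]{NT} J. Newton, J. Thorne, \emph{Adjoint Selmer groups of automorphic Galois representations of unitary type}, J. Eur. Math. Soc. 25 (2023).
\bibitem[Sai]{Sai} T. Saito, \emph{Hilbert modular forms and $p$-adic Hodge theory}, Compos. Math. 145 (2009).
\bibitem[Ski]{Ski} C. Skinner, \emph{A note on the $p$-adic Galois representations attached to Hilbert modular forms}, Doc. Math. 14 (2009).
\bibitem[Tay]{Tay} R. Taylor, \emph{On Galois representations associated to Hilbert modular forms}, Invent. Math. 98 (1989).
\bibitem[TX]{TX} Y. Tian, L. Xiao, \emph{$p$-adic cohomology and classicality of overconvergent Hilbert modular forms}, Ast\'erisque 382 (2016).
\bibitem[Wei]{Wei} J. Weinstein, \emph{Hilbert modular forms with prescribed ramification}, Int. Math. Res. Not. (2009).
\end{thebibliography}

\end{document}
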